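\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem-non}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\AM}{\textup{\textsf{AM}}}
\newcommand{\poly}{\textup{\textsf{poly}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\title{A Short Entropy Proof of the Subsampling Theorem for\\ Constraint Satisfaction Problems with Large Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimum of a dense constraint satisfaction problem (CSP) can be estimated from the subinstance induced by a few random variables. Bernasconi, Castiglioni, Celli, Farina, and Malavolta (2026) showed that $\tilde O(k^{12}\log^2 q/\eps^6)$ variables suffice for arity $k$, alphabet size $q$, and error $\eps$. We give a proof of their theorem, under two pages long, that uses only basic properties of entropy and Pinsker's inequality. It lowers the sample size to $O(k^3\log^2 q/\eps^4)$ and needs no lower bound on the number of variables beyond the sample size itself. The same argument gives the subsampling theorem for free games behind $\AM(\poly)=\AM$, and a canonical one-sided tester for satisfiability that samples $O(k^3\log^2 q/\eps^2)$ variables.
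\end{abstract}

\section{Introduction}

An instance of Max-$k$-CSP places bounded payoffs on $k$-tuples of variables, each of which takes a label in $[q]$. A \emph{subsampling theorem} says that the normalized optimum changes little, in expectation, when all but a small random set of variables are discarded. It is easy to see that the optimum cannot drop much. The difficulty is to show that it cannot rise, although the labels are chosen after the sample is seen.

The first such theorem, for Max-Cut, is due to Goldreich, Goldwasser, and Ron~\cite{GGR98}. Alon, Fernandez de la Vega, Kannan, and Karpinski~\cite{AFKK03} obtained sample size $\tilde O(\eps^{-4})$ for Boolean CSPs of fixed arity; see also~\cite{RV07,MS08}. Barak, Hardt, Holenstein, and Steurer~\cite{BHHS11} achieved polylogarithmic dependence on $q$, again for fixed arity. Bernasconi, Castiglioni, Celli, Farina, and Malavolta~\cite{BCCFM26} then proved the first bound polynomial in all of $k$, $\log q$, and $1/\eps$.

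Two later works reach the optimal dependence $O(\eps^{-2})$ on the error. Bender and Krauthgamer~\cite{BK26} do so for Max-Cut and its multiway version, and Bei and Wu~\cite{BW26} for all CSPs of fixed arity and alphabet size. The general bound of~\cite{BW26} grows exponentially with $k$ and polynomially with $q$, so neither work recovers the theorem of~\cite{BCCFM26}. To our knowledge, the original proof of that theorem is the only one so far. We give a much shorter one, which also improves the bound.

\begin{theorem-non}[Informal version of Theorem~\ref{thm:main}]
For every $k$-CSP over $[q]$, a uniformly random set $U$ of at least $12k^3\ln^2 q/\eps^4$ variables satisfies $|\E[\OPT(U)]-\OPT|\le\eps$.
\end{theorem-non}

Both applications in~\cite{BCCFM26} follow from the same argument.

\subsection{Arthur-Merlin Games}

Aaronson, Impagliazzo, and Moshkovitz~\cite{AIM14} studied proof systems in which Arthur sends independent questions to $k$ Merlins who cannot communicate. They reduced the collapse $\AM(\poly)=\AM$ to a subsampling statement for $k$-player free games, and~\cite{BCCFM26} supplied the polynomial dependence on $k$ that this reduction needs. We obtain that statement directly from our one lemma, with no condition on the sizes of the question sets (Theorem~\ref{thm:games}).

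\subsection{Property Testing}

A one-sided tester for satisfiability~\cite{AS03} must accept every satisfiable CSP, and must reject with probability at least $2/3$ if every assignment violates at least $\eps n^k$ constraints. Blais and Seth~\cite{BS24} gave a tester that samples $\tilde O(qk^3/\eps)$ variables. The tester of~\cite{BCCFM26} samples $\tilde O(k^{12}\log^2q/\eps^7)$ variables, spread over many independent trials. We show that a single trial with $O(k^3\log^2q/\eps^2)$ variables is enough (Theorem~\ref{thm:test}).

\subsection{Technical Overview}

The proof in~\cite{BCCFM26} follows the double-sampling method of~\cite{GGR98,BHHS11}. It splits the variables into blocks, builds a small family of assignments by block-wise best responses to a seed, and takes a union bound over this family using a concentration lemma. It must then undo the effects of the blocks and of fixing the seed. Our proof needs none of these steps.

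List the sampled variables as $X_1,\dots,X_N$, and let $A_1,\dots,A_N$ be their labels in an optimal solution of the subinstance. Reveal the first $t$ variable-label pairs, and call them the \emph{seed}. Now give each variable $x\in[n]$ an independent label, drawn from the conditional law of $A_{t+1}$ given the seed and $X_{t+1}=x$. Two observations show that this random assignment does almost as well on the whole instance as the optimal labels do on the sample.
\begin{enumerate}
\item[(i)] \textbf{A short seed barely biases the other variables.} Its labels carry at most $t\ln q$ nats of information, and these are shared among $N-t$ independent variables.
\item[(ii)] \textbf{Some short seed makes the labels almost independent.} The entropy of a label, given its variable and the seed, lies in $[0,\ln q]$ and decreases as the seed grows. At some point, $k$ further pairs barely change it.
\end{enumerate}
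The chain rule expresses the relevant relative entropy exactly as a sum of these two kinds of error, and Pinsker's inequality finishes the proof.

\paragraph{Origin of the ideas.}
Observation (ii) is the correlation rounding argument of~\cite{BRS11,RT12}, which was applied to dense CSPs in~\cite{YZ14,MR17} and to finite de Finetti theorems in~\cite{BH13,BGK23}. The closest result is the de Finetti theorem of Brand\~ao and Harrow~\cite[Theorem~2]{BH13}. It has essentially the conclusion of our Lemma~\ref{lem:round}, but assumes \emph{non-signaling}: the labels in any set of positions are independent of the variables in the other positions. Optimal labels depend on the whole sample, so they need not satisfy this assumption. Observation (i), which is familiar from Raz's proof of the parallel repetition theorem~\cite{Raz98}, takes its place. Our contribution is to notice that these two ideas together prove the subsampling theorem.

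\section{Constraint Satisfaction Problems}

We use the definitions and normalization of~\cite{BCCFM26}. Write $[n]=\{1,\dots,n\}$ and $n^{\underline k}=n(n-1)\cdots(n-k+1)$. We assume $q\ge2$, since a label can always be duplicated.

\begin{definition}[CSP]
A \emph{$k$-CSP} with variables $[n]$ and alphabet $[q]$ has a predicate $P_w:[q]^k\to[0,1]$ for each tuple $w\in[n]^k$ with distinct entries. We set $P_w=0$ if $w$ has a repeated entry. For $U\subseteq[n]$ and $\phi:U\to[q]$, let
\[
\val_U(\phi)=\frac1{|U|^k}\sum_{w\in U^k}P_w\big(\phi(w_1),\dots,\phi(w_k)\big),
\qquad \OPT(U)=\max_\phi\val_U(\phi).
\]
We write $\val$ and $\OPT$ when $U=[n]$.
\end{definition}

A \emph{rule} $\pi$ gives a distribution $\pi(\cdot\mid x)$ on $[q]$ for each $x\in[n]$. Drawing $k$ independent uniform variables and labeling them independently by $\pi$ yields the distribution
\[
Q_\pi\big((x_1,a_1),\dots,(x_k,a_k)\big)=\prod_{j=1}^k\frac{\pi(a_j\mid x_j)}{n}.
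\]
A \emph{mixture of rules} is a convex combination of distributions $Q_\pi$.

\subsubsection*{Entropy}

We write $H$ for entropy and $\KL LQ=\E_{z\sim L}\ln(L(z)/Q(z))$ for relative entropy, both in nats. We use the following textbook facts~\cite{CT06}.
\begin{itemize}
\item A random variable with $r$ possible values has entropy in $[0,\ln r]$.
\item The chain rule $H(Y,Y')=H(Y)+H(Y'\mid Y)$ holds, and conditioning does not increase entropy.
\item $\KL LQ$ is jointly convex in $(L,Q)$.
\item Pinsker's inequality: $\E_LF-\E_QF\le\sqrt{\KL LQ/2}$ for every $[0,1]$-valued function $F$.
\end{itemize}
A random sequence is \emph{exchangeable} if permuting its terms does not change its law.

\section{Subsampling Theorem}\label{sec:main}

The proof rests on one lemma, which does not mention predicates. It says that however one labels a long random list of variables, subject only to symmetry, $k$ entries of the list look as if they were labeled one at a time.

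\begin{lemma}[Rounding Lemma]\label{lem:round}
Let $k,m\ge1$ and $N\ge2km^2$ be integers. Let $Z_i=(X_i,A_i)\in[n]\times[q]$, for $i\in[N]$, be an exchangeable sequence in which $X_1,\dots,X_N$ are independent and uniform. Then the law $L$ of $(Z_1,\dots,Z_k)$ satisfies
\[
\KL LQ\le\frac{2k\ln q}{m}
\]
for some mixture of rules $Q$.
\end{lemma}

We prove the lemma in Section~\ref{sec:round}. First we deduce the theorem.

\begin{theorem}[Subsampling]\label{thm:main}
Let $\eps\in(0,1]$, $m=\lceil k\ln q/\eps^2\rceil$, and $2km^2\le N\le n$. For every $k$-CSP with variables $[n]$ and alphabet $[q]$, a uniformly random $N$-element set $U\subseteq[n]$ satisfies
\[
\big|\E[\OPT(U)]-\OPT\big|\le\eps .
\]
\end{theorem}

\begin{proof}
We use a standard coupling of sampling with and without replacement. Draw $X_1,\dots,X_N$ independently and uniformly from $[n]$, and let $U$ be a uniformly random $N$-element set containing all of them. This experiment is invariant under permutations of $[n]$. Hence $U$ is uniform and, given $U$, the tuple $(X_1,\dots,X_k)$ equals each of the $N^{\underline k}$ repetition-free tuples in $U^k$ with the same probability $n^{\underline k}/(n^kN^{\underline k})$.

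Define $F((x_1,a_1),\dots,(x_k,a_k))=P_{(x_1,\dots,x_k)}(a_1,\dots,a_k)$. Fix an assignment $\phi_U$ for each possible $U$, and put $Z_i=(X_i,\phi_U(X_i))$. By the previous paragraph,
\begin{equation}\label{eq:couple}
\E[\val_U(\phi_U)]=\rho\,\E[F(Z_1,\dots,Z_k)],
\qquad\text{where}\quad
\rho=\frac{N^{\underline k}/N^k}{n^{\underline k}/n^k}\in\Big[1-\frac{k^2}{2N},\,1\Big].
\end{equation}

For the lower bound, let every $\phi_U$ be the restriction of one globally optimal assignment. Then \eqref{eq:couple} gives $\E[\OPT(U)]\ge\rho\,\OPT\ge\OPT-\eps$, because $k^2/(2N)\le k/(4m)\le\eps$.

For the upper bound, let $\phi_U$ be optimal for $U$. Reordering the $X_i$ does not affect how $U$ is drawn, so the $Z_i$ are exchangeable and Lemma~\ref{lem:round} provides a mixture of rules $Q$. Given a rule $\pi$, form an assignment $\psi$ by drawing $\psi(x)\sim\pi(\cdot\mid x)$ independently for all $x\in[n]$. Since $F$ vanishes when a variable is repeated,
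\begin{equation}\label{eq:rule}
\E_{Q_\pi}F=\E[\val(\psi)]\le\OPT.
\end{equation}
So $\E_QF\le\OPT$ as well. By \eqref{eq:couple} and Pinsker's inequality,
\[
\E[\OPT(U)]\le\E_LF\le\E_QF+\sqrt{\frac{k\ln q}{m}}\le\OPT+\eps.\qedhere
\]
\end{proof}

Since $2km^2\le12k^3\ln^2q/\eps^4$, this contains Theorem~3.3 of~\cite{BCCFM26}, which takes $N=c\,k^{12}\eps^{-6}\log^2(qk^2/\eps)$ for an absolute constant $c$, assumes $n\ge N^2/\eps$, and has error $O(\eps)$.

\section{Proof of Lemma~\ref{lem:round} (Rounding Lemma)}\label{sec:round}

Write $Z_{\le t}=(Z_1,\dots,Z_t)$. For $0\le t\le km$, define
\[
\alpha_t=H(A_{t+1}\mid X_{t+1},Z_{\le t}),
\qquad
\beta_t=\ln n-H(X_{t+1}\mid Z_{\le t}).
\]
Thus $\alpha_t$ is the uncertainty left in the next label, and $\beta_t$ is the bias of the next variable. By the chain rule,
\begin{equation}\label{eq:step}
H(Z_{t+1}\mid Z_{\le t})=\ln n+\alpha_t-\beta_t.
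\end{equation}

\subsection{Bounding the Bias}

By exchangeability, $H(X_i\mid Z_{\le t})=\ln n-\beta_t$ for every $i>t$. Therefore
\begin{equation}\label{eq:count}
H(X_1,\dots,X_N)\le H(Z_{\le t})+\sum_{i>t}H(X_i\mid Z_{\le t})\le t\ln(nq)+(N-t)(\ln n-\beta_t).
\end{equation}
The left side equals $N\ln n$. Since $N-t\ge km^2\ge tm$, we get
\begin{equation}\label{eq:bias}
\beta_t\le\frac{t\ln q}{N-t}\le\frac{\ln q}{m}\qquad\text{for all }0\le t\le km.
\end{equation}

\subsection{Choosing the Seed}

Dropping $Z_{t+1}$ from the conditioning and using exchangeability gives
\[
\alpha_{t+1}\le H(A_{t+2}\mid X_{t+2},Z_{\le t})=\alpha_t.
\]
So $\ln q\ge\alpha_0\ge\alpha_1\ge\dots\ge\alpha_{km}\ge0$. By pigeonhole, we can fix $t\in\{0,k,\dots,(m-1)k\}$ with
\begin{equation}\label{eq:seed}
\alpha_t-\alpha_{t+k}\le\frac{\ln q}{m}.
\end{equation}

\subsection{Conclusion of the Proof of Lemma~\ref{lem:round}}

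For each value $\sigma$ of the seed $Z_{\le t}$, let $L_\sigma$ be the conditional law of $(Z_{t+1},\dots,Z_{t+k})$, and define the rule
\[
\pi_\sigma(a\mid x)=\Prob[A_{t+1}=a\mid X_{t+1}=x,\ Z_{\le t}=\sigma],
\]
arbitrarily if the condition has probability zero. Now take $\sigma=Z_{\le t}$ to be random. The pair $(\sigma,Z_{t+j})$ has the same law for every $j\in[k]$, so $\E[-\ln\pi_\sigma(A_{t+j}\mid X_{t+j})]=\alpha_t$ for every $j\in[k]$. Hence
\begin{align*}
\E_\sigma\,\KL{L_\sigma}{Q_{\pi_\sigma}}
&=k(\ln n+\alpha_t)-H(Z_{t+1},\dots,Z_{t+k}\mid Z_{\le t})&&\text{(definition of $D$)}\\
&=\sum_{s=t}^{t+k-1}(\alpha_t-\alpha_s+\beta_s)&&\text{(chain rule and \eqref{eq:step})}\\
&\le\frac{2k\ln q}{m}&&\text{($\alpha_s\ge\alpha_{t+k}$, \eqref{eq:bias}, and \eqref{eq:seed}).}
\end{align*}
By exchangeability, $\E_\sigma L_\sigma=L$. Convexity of $D$ now proves the lemma with $Q=\E_\sigma Q_{\pi_\sigma}$.\qed

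\section{Applications}

The proof of the subsampling theorem is complete. This section derives the two applications from the rounding lemma.

\subsection{Free Games}

A $k$-player \emph{free game} $G$ has finite question sets $Y_i$, finite answer sets $B_i$, and a payoff $V$ with values in $[0,1]$. Its value $\omega(G)$ is the maximum, over strategies $b_i:Y_i\to B_i$, of $\E[V(y_1,\dots,y_k,b_1(y_1),\dots,b_k(y_k))]$, where the $y_i\in Y_i$ are independent and uniform. As in~\cite{AIM14,BCCFM26}, we treat tuples of questions as variables and tuples of answers as labels.

\begin{theorem}[Subsampling of Free Games]\label{thm:games}
Let $q=|B_1|\cdots|B_k|\ge2$, $\eps\in(0,1]$, $m=\lceil k\ln q/\eps^2\rceil$, and $N\ge2km^2$. Independently for each $i\in[k]$, let $S_i=(y_{i,1},\dots,y_{i,N})$ be a list of independent uniform elements of $Y_i$. Let $G_S$ be the game in which player $i$ is asked a uniformly random entry of $S_i$. Then
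\[
\omega(G)\le\E[\omega(G_S)]\le\omega(G)+\eps.
\]
\end{theorem}

\begin{proof}
For the first inequality, play optimal strategies of $G$ in $G_S$. For the second, choose optimal strategies $b_1,\dots,b_k$ for $G_S$ as a function of the multisets underlying the lists. For $j\in[N]$, put
\[
X_j=(y_{1,j},\dots,y_{k,j}),\qquad A_j=(b_1(y_{1,j}),\dots,b_k(y_{k,j})).
\]
The pairs $Z_j=(X_j,A_j)$ satisfy the hypotheses of Lemma~\ref{lem:round}, with $n=|Y_1|\cdots|Y_k|$. Let $F(Z_1,\dots,Z_k)$ be the payoff when the question and answer of player $i$ are the $i$th coordinates of $X_i$ and $A_i$.

Given the multisets, the lists are in independent uniformly random orders. So $y_{1,1},\dots,y_{k,k}$ are distributed as the questions of $G_S$, and $\E_LF=\E[\omega(G_S)]$.

On the other hand, $\E_{Q_\pi}F$ is the payoff in $G$ of the following privately randomized strategies. Player $i$ extends the question received to a tuple $x$ by choosing the other coordinates uniformly, draws $a\sim\pi(\cdot\mid x)$, and answers $a_i$. Thus $\E_{Q_\pi}F\le\omega(G)$ for every rule $\pi$. The lemma and Pinsker's inequality give the claim.
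\end{proof}

When $\eps=1/10$ and both $k$ and $\log q$ are polynomial in the input length, so is $N$. The reduction of~\cite{AIM14}, in which a single Merlin supplies all $k$ strategies on the sampled questions, then gives $\AM(\poly)=\AM$.

\subsection{Property Testing}

Here each tuple of distinct variables carries at most one Boolean constraint. The instance is \emph{$\eps$-far} from satisfiable if every assignment violates at least $\eps n^k$ constraints. The \emph{canonical tester} draws a uniformly random set $U$ of $N$ variables, and accepts if and only if the induced subinstance is satisfiable. It always accepts satisfiable instances.

\begin{theorem}\label{thm:test}
Let $\eps\in(0,1)$, $m=\lceil2k\ln q/\eps\rceil$, and $3km^2\le N\le n$. The canonical tester accepts an $\eps$-far instance with probability at most $q^{-km}\le1/4$.
\end{theorem}

\begin{proof}
Suppose that it accepts with probability greater than $q^{-km}$. Draw $X_1,\dots,X_N$ and $U$ as in the proof of Theorem~\ref{thm:main}, and condition on acceptance. Let $\phi_U$ be a satisfying assignment for $U$. The pairs $Z_i=(X_i,\phi_U(X_i))$ are still exchangeable. Each value of $(X_1,\dots,X_N)$ now has probability at most $q^{km}n^{-N}$, so
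\[
H(X_1,\dots,X_N)\ge N\ln n-km\ln q.
\]
Section~\ref{sec:round} used the independence and uniformity of the $X_i$ only to evaluate the left side of \eqref{eq:count}. With the bound above, \eqref{eq:count} gives $\beta_t\le(t+km)\ln q/(N-t)\le(\ln q)/m$ for $t\le km$, which is again \eqref{eq:bias}. Hence $\KL LQ\le2k\ln q/m\le\eps$ for some mixture of rules $Q$.

Let $\Gamma$ be the set of labeled $k$-tuples that do not violate a constraint, so that $L(\Gamma)=1$. The equality in \eqref{eq:rule}, applied to the indicators of violation, gives $Q(\Gamma)\le1-\eps$. By Jensen's inequality, $\KL LQ\ge-\ln Q(\Gamma)>\eps$, a contradiction.
\end{proof}

If $n<3km^2$, a tester can read the whole instance. So $O(k^3\log^2q/\eps^2)$ variables suffice in all cases.

\section{Conclusions}

Subsampling for CSPs of large arity follows from conditioning on a few optimally labeled variables and applying the chain rule. The resulting dependence $\eps^{-4}$ is weaker than the $\eps^{-2}$ known for fixed $k$ and $q$~\cite{BW26}. We leave open whether an equally short argument gives sample size $\poly(k,\log q)/\eps^2$. The question from~\cite{BCCFM26} of testing satisfiability with $\poly(k,\log q)/\eps$ variables is also not settled here.

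\end{document}
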